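\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\HWR}{H_{\mathrm{WR}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Looped cycles and proper interval graphs]{Looped cycles, proper interval graphs and the extremality of the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary: 05C35. Secondary: 05C31, 05C75}
\keywords{graph homomorphisms, Widom-Rowlinson model, claw-free graphs}

\begin{abstract}
Let $H^o$ be the graph $H$ with a loop added at every vertex. E.~Cohen, P.~Csikv\'ari, W.~Perkins and P.~Tetali conjectured that for every $q\geq 4$ and every $d$-regular graph $G$ on $n$ vertices,
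$$\hom(G,C_q^o)\leq \hom(K_{d+1},C_q^o)^{n/(d+1)}.$$
We prove this conjecture. We also prove the corresponding inequality, with arbitrary vertex weights, for every chordal target with no induced claw or $3$-sun. In particular, a looped interval graph satisfies it for all weights if and only if it is a proper interval graph. Finally, we give a gluing theorem which contains their theorem on extended line graphs as the case where all the pieces are cliques.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite simple graph with vertex set $V_H$, and let $H^o$ be obtained from it by looping every vertex. A homomorphism from a simple graph $G$ to $H^o$ colors $V_G$ with the elements of $V_H$ so that neighbors receive equal or adjacent colors. We write $\hom(G,H^o)$ for the number of these colorings. Given weights $\lambda:V_H\to(0,\infty)$, the \emph{partition function} is
$$Z(G,H^o)=\sum_{\varphi}\prod_{v\in V_G}\lambda(\varphi(v)),$$
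where $\varphi$ runs over the homomorphisms. When $H$ is the path on three vertices, $H^o=\HWR$ is the target of the Widom-Rowlinson model. We call the weighted graph $H^o$ \emph{clique-extremal} if
\begin{equation}\label{main}
Z(G,H^o)\leq Z(K_{d+1},H^o)^{n/(d+1)}
\end{equation}
for every $d\geq1$ and every $d$-regular simple graph $G$ on $n$ vertices.

Among $d$-regular bipartite graphs, $K_{d,d}$ has the largest normalized number of homomorphisms to any target. This is due to J.~Kahn \cite{Kahn} for independent sets and to D.~Galvin and P.~Tetali \cite{GT} in general. Once triangles are allowed, the answer depends on the target. Confirming a conjecture of D.~Galvin \cite{Gal}, E.~Cohen, W.~Perkins and P.~Tetali \cite{CPT} showed that $\HWR$ is clique-extremal. Together with P.~Csikv\'ari they then extended this result as follows. The \emph{extended line graph} of a bipartite graph $F$ with classes $A,B$ has the edges $(a,b)\in A\times B$ of $F$ as its vertices, and $(a,b)$ is adjacent to $(a',b')$ if both $(a,b')$ and $(a',b)$ are edges of $F$.

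\begin{Th}\label{old}\cite{CCPT}
The extended line graph of a bipartite graph $F$ is clique-extremal for all weights of the form $\lambda(a,b)=\nu(a)\nu(b)$.
\end{Th}

L.~Sernau \cite{S} obtained a closely related family of targets. Later A.~Sah, M.~Sawhney, D.~Stoner and Y.~Zhao \cite{SSSZ} proved that $K_{d+1}$ is the maximizer for every positive semidefinite target, and asked for a description of all targets with this maximizer. See \cite{Zhao} for a survey of the area.

Theorem~\ref{old} covers the unweighted looped cycles of even length at least $6$, and \cite[Conjecture 5.1]{CCPT} predicts the same conclusion for every length $q\geq4$. We prove the conjecture in full.

\begin{Th}\label{cycles}
Let $q\geq4$. For any $d$-regular simple graph $G$ on $n$ vertices,
$$\hom(G,C_q^o)\leq\hom(K_{d+1},C_q^o)^{n/(d+1)}=\big(q(2^{d+1}-1)\big)^{n/(d+1)},$$
with equality only if $G$ is a disjoint union of copies of $K_{d+1}$.
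\end{Th}

Our second theorem allows arbitrary weights. The \emph{claw} is $K_{1,3}$, and the wheel $W_5$ is a $5$-cycle together with a vertex adjacent to all of it. The \emph{$3$-sun} is a triangle together with three pairwise non-adjacent vertices, each joined to a different pair of vertices of the triangle. A graph is \emph{chordal} if it has no induced cycle of length at least $4$.

\begin{Th}\label{weights}
\textup{(a)} If $H$ is chordal and has no induced claw or $3$-sun, then $H^o$ is clique-extremal for all weights.

\textup{(b)} If $H^o$ is clique-extremal for all weights, then $H$ has no induced claw, $C_4$ or $W_5$.
\end{Th}

The two parts meet on several natural classes.

\begin{Cor}\label{exact}
Suppose that $H$ is an interval graph, or more generally a chordal graph with no induced $3$-sun, or that some vertex of $H$ is adjacent to all the others. Then $H^o$ is clique-extremal for all weights if and only if $H$ has no induced claw, $C_4$ or $W_5$.
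\end{Cor}

The claw-free interval graphs are the proper interval graphs \cite{Rob}. So \eqref{main} holds, for instance, for the weighted count of $M$-Lipschitz functions $V_G\to\{1,\dots,k\}$, for all $M$ and $k$. The last class in Corollary~\ref{exact} consists of the models which, like the Widom-Rowlinson model, have an unoccupied state compatible with everything.

We prove Theorem~\ref{weights} in Section~\ref{sec:weights}. In Section~\ref{sec:ext} we give a common generalization of Theorems~\ref{old} and~\ref{weights}(a), which also handles cycles of length at least $6$ with arbitrary weights. Theorem~\ref{cycles} needs a different argument, given in Section~\ref{sec:cycles}. We do not obtain a characterization for all $H$; the expected one is stated in Section~\ref{sec:conj}.

\section{Proof of Theorem~\ref{weights}}\label{sec:weights}

Fix $d$. We write $N(x)$ and $N[x]$ for open and closed neighborhoods, $\lambda(L)=\sum_{x\in L}\lambda(x)$, and
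$$z=z(H)=Z(K_{d+1},H^o)^{1/(d+1)}.$$
Note that $\lambda(K)\leq z$ for every clique $K$ of $H$. A vertex $x$ is \emph{simplicial} if $N[x]$ is a clique. We use two classical results.

\begin{itemize}
\item (G.~A.~Dirac \cite{Dir}) A chordal graph which is not complete has two non-adjacent simplicial vertices.
\item (H.~Finner \cite{Fin}) Let $g_1,\dots,g_m$ be non-negative functions of independent random variables, such that each variable appears in at most $D$ of the functions. Then $\mathbb{E}\prod_j g_j\leq\prod_j(\mathbb{E}g_j^D)^{1/D}$.
\end{itemize}
The use of Finner's inequality in problems of this kind goes back to E.~Lubetzky and Y.~Zhao \cite{LZ}. As in \cite{SSSZ}, we strengthen the statement by allowing lists.

\begin{Def}
Let $\cL$ be a family of subsets of $V_H$. An \emph{$\cL$-system} is a graph $G$ of maximum degree at most $d$, a set $U$ of \emph{free} vertices, each of degree exactly $d$, and a list $L_w\in\cL$ for every $w\notin U$. Its partition function $Z$ is the total weight of the homomorphisms $G\to H^o$ which send each $w\notin U$ into $L_w$. The family $\cL$ is \emph{good for $H$} if every $\cL$-system satisfies
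\begin{equation}\label{good}
Z\leq z(H)^{|U|}\prod_{w\notin U}\lambda(L_w).
\end{equation}
\end{Def}

Taking $U=V_G$ in \eqref{good} gives \eqref{main}. If $H$ is complete, then $z=\lambda(V_H)$ and every family is good. The first lemma adds one color at a time.

\begin{Lemma}\label{peel}
Let $t$ be a simplicial vertex of $H$, and suppose that every $L\in\cL$ satisfies either $t\in L\subseteq N[t]$ or $L\cap N[t]=\emptyset$. If $\{L\setminus\{t\}:L\in\cL\}\cup\{N(t)\}$ is good for $H-t$, then $\cL$ is good for $H$.
\end{Lemma}

\begin{proof}
We may assume that $N[t]\in\cL$ and that no vertex has an empty list. Regard $s=\lambda(t)$ as a variable, and let $Z(s)$ and $\Phi(s)$ be the two sides of \eqref{good}. We prove $Z(s)\leq\Phi(s)$ for all $s\geq 0$ by induction on $|V_G|$. The hypothesis gives $Z(0)\leq\Phi(0)$, so it is enough to show that $Z'\leq\Phi'$ for $s>0$.

Put $\theta=\lambda(N[t])/z\leq1$. Let $W$ be the set of non-free vertices whose list contains $t$. For a vertex $v$, let $f(v)$ and $g(v)$ be its numbers of neighbors in $U$ and in $W$. Since $N[t]$ is a clique, the derivative of $z^{d+1}$ is $(d+1)\lambda(N[t])^d$. Hence
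$$\frac{\Phi'}{\Phi}=\sum_{u\in U}\frac{\theta^d}{z}+\sum_{w\in W}\frac1{\lambda(L_w)}.$$

On the other hand $Z'=\sum_{v\in U\cup W}Z_v$, where $Z_v$ is the weight of the colorings giving $v$ the color $t$, with the factor of $v$ omitted. If $v$ has a neighbor outside $U\cup W$, then $Z_v=0$. Otherwise $Z_v$ is the partition function of an $\cL$-system on $G-v$, in which the free neighbors of $v$ receive the list $N[t]$ and nothing else changes. By induction,
$$\frac{Z'}{\Phi}\leq\sum_{u\in U}\frac{\theta^{d-g(u)}}{z}+\sum_{w\in W}\frac{\theta^{f(w)}}{\lambda(L_w)}.$$
Let $\eta=(1-\theta^d)/d$. By convexity $\theta^m\leq1-m\eta$ for $0\leq m\leq d$, and so
$$\frac{Z'-\Phi'}{\Phi}\leq\eta\bigg(\sum_{u\in U}\frac{g(u)}{z}-\sum_{w\in W}\frac{f(w)}{\lambda(L_w)}\bigg).$$
Both $\sum_U g$ and $\sum_W f$ count the edges between $U$ and $W$, and $\lambda(L_w)\leq z$ for $w\in W$. Thus the right side is at most $0$.
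\end{proof}

The second lemma joins two targets along a clique.

\begin{Lemma}\label{split}
Let $V_H=V_1\cup V_2$ be a partition, and let $K$ be a clique which meets both parts and contains every edge between them. If $\{K\cap V_i\}$ is good for $H[V_i]$ for $i=1,2$, then $\{K\}$ is good for $H$.
\end{Lemma}

\begin{proof}
Put $z_i=z(H[V_i])$, $h_i=\lambda(K\cap V_i)$ and $h=h_1+h_2$. Then
\begin{equation}\label{zsplit}
z^{d+1}=z_1^{d+1}+z_2^{d+1}+h^{d+1}-h_1^{d+1}-h_2^{d+1}.
\end{equation}
Take a $\{K\}$-system, fix $x:V_G\to\{1,2\}$, and consider the colorings in which each $v$ has a color in $V_{x_v}$. Call $v$ \emph{pure} if it is free and $x$ is constant on $N[v]$. Every other vertex $v$ has its color in $K\cap V_{x_v}$. Applying the hypothesis on $x^{-1}(1)$ and on $x^{-1}(2)$, these colorings have total weight at most
$$\prod_{v\text{ pure}}z_{x_v}\prod_{v\text{ not pure}}h_{x_v}.$$
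Now choose the $x_v$ independently, with $\mathbb{P}(x_v=i)=h_i/h$. For $v\in U$ let $g_v=z_i/h_i$ if $x\equiv i$ on $N[v]$, and $g_v=1$ if $x$ is not constant there. By \eqref{zsplit} we have $\mathbb{E}g_v^{d+1}=(z/h)^{d+1}$, so Finner's inequality gives
$$Z\leq h^{|V_G|}\,\mathbb{E}\prod_{v\in U}g_v\leq h^{|V_G|}(z/h)^{|U|}.\qedhere$$
\end{proof}

Let $\cS$ be the class of chordal graphs with no induced claw or $3$-sun. Call a clique $K$ of $H$ a \emph{port} if adding a new vertex with neighborhood $K$ produces a graph in $\cS$. Ports are a variant of the simplicial cliques of M.~Chudnovsky and P.~Seymour \cite{CS}. The next statement contains Theorem~\ref{weights}(a).

\begin{Prop}\label{ports}
If $H\in\cS$, then every chain $\cL$ of ports is good for $H$, whatever the weights.
\end{Prop}

\begin{proof}
We use induction on $|V_H|$, the complete case being clear. Suppose first that some simplicial vertex $t$ lies in every non-empty member of $\cL$. By Dirac's theorem this includes the case where there is no such member. All members of $\cL$ are then contained in $N[t]$. The sets $L\setminus\{t\}$ together with $N(t)$ form a chain of ports of $H-t$, and Lemma~\ref{peel} applies.

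Otherwise the smallest non-empty member $K$ of $\cL$ contains no simplicial vertex. Let $p$ be a new vertex with neighborhood $K$. For $x\in K$, the set $A_x=N_H(x)\setminus K$ is non-empty because $x$ is not simplicial, and it is a clique because there is no claw containing $p$.

We claim that $K$ is a maximal clique. Suppose that $y_0\notin K$ is adjacent to all of $K$, and choose $x\in K$ with $A_x$ minimal under inclusion. As $x$ is not simplicial, there are $x'\in K$ and $y\in A_x\setminus A_{x'}$. By minimality there is also $y'\in A_{x'}\setminus A_x$. The vertices $y,y'$ are not adjacent, since otherwise $xyy'x'$ is an induced $4$-cycle. Both are adjacent to $y_0\in A_x\cap A_{x'}$. So the triangle $xx'y_0$ and the vertices $p,y,y'$ induce a $3$-sun, a contradiction. In particular $K$ is the only non-empty member of $\cL$.

Let $C$ be a component of $H-K$ with a neighbor in $K$, and let $K_1$ be the set of its neighbors in $K$. Suppose that $K_1=K$. As long as $|C|\geq2$, Dirac's theorem gives a vertex of $C$ which is simplicial in $H[K\cup C]$. After deleting it, $C$ is still connected and every vertex of $K$ still has a neighbor in $C$. We end with a single vertex adjacent to all of $K$, contrary to the claim. So $K_1\neq K$.

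Set $V_1=C\cup K_1$ and $V_2=V_H\setminus V_1$. For $x\in K_1$ the clique $A_x$ lies in $C$, so every edge between $V_1$ and $V_2$ lies in $K$. Moreover $K\cap V_i$ is a port of $H[V_i]$. Lemma~\ref{split} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weights}(b)]
Letting weights tend to $0$, we see that the property passes to induced subgraphs. It is therefore enough to give bad weights for the three graphs.

For the claw, give the center weight $1$ and the leaves weight $1/2$. Coloring one side of $K_{d,d}$ with the center shows that $Z(K_{d,d},H^o)\geq(5/2)^d$, while $Z(K_{d+1},H^o)\leq3(3/2)^{d+1}$. As $5/2>(3/2)^2$, inequality \eqref{main} fails for large $d$. For $W_5$, give the center weight $1$ and the other vertices weight $1/8$. The same argument works because $13/8>(5/4)^2$.

For $C_4$, take the weights $200,10,1,10$ in cyclic order and $d=2$. Then $Z(K_3,H^o)=10522661$ and $Z(K_{2,2},H^o)=2305949681$, so
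$$Z(K_3,H^o)^{1/3}<219.134<Z(K_{2,2},H^o)^{1/4}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
Only the last class needs comment. If $H$ is claw-free and has a vertex adjacent to all others, then it has no three pairwise non-adjacent vertices. This excludes the $3$-sun and induced cycles of length at least $6$. An induced $C_5$ would give a $W_5$. So $H\in\cS$ once $C_4$ and $W_5$ are excluded.
\end{proof}

\section{Extension}\label{sec:ext}

Targets can also be glued in patterns which contain cycles. Let $V_H=V_1\cup\dots\cup V_m$ be a partition. For $S\subseteq\{1,\dots,m\}$ with $|S|\geq2$ and for $i\in S$, let $L_i(S)$ be the set of vertices of $V_i$ which have a neighbor in $V_j$ for every $j\in S\setminus\{i\}$.

\begin{Th}\label{glue}
The weighted graph $H^o$ is clique-extremal if the following conditions hold.
\begin{enumerate}
\item[(i)] For every $S$, the set $\bigcup_{i\in S}L_i(S)$ is a clique.
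\item[(ii)] There are positive numbers $r_{ij}=1/r_{ji}$ such that $\lambda(L_i(S))=r_{ij}\lambda(L_j(S))$ whenever $i,j\in S$.
\item[(iii)] For every $i$ and $d$, the family of the sets $L_i(S)$ is good for $H[V_i]$.
\end{enumerate}
Condition \textup{(iii)} holds if $V_i$ is a clique, or if $H[V_i]\in\cS$ and these sets form a chain of ports.
\end{Th}

\begin{proof}
Let $G$ be $d$-regular and put $z_i=z(H[V_i])$. Fix $x:V_G\to\{1,\dots,m\}$ and let $S_v=x(N[v])$. Put $w_v=z_{x_v}$ if $|S_v|=1$, and $w_v=\lambda(L_{x_v}(S_v))$ otherwise. In a coloring which sends each $v$ into $V_{x_v}$, a vertex with $|S_v|\geq2$ is sent into $L_{x_v}(S_v)$. By (iii), these colorings have total weight at most $\prod_vw_v$.

For $y=(y_0,\dots,y_d)$ with set of values $S$, define
$$\Psi(y)=z_i^{d+1}\ \text{ if }S=\{i\},\qquad \Psi(y)=\prod_{k=0}^d\lambda(L_{y_k}(S))\ \text{ if }|S|\geq2.$$
By (i), $\Psi(y)$ is the weight of the colorings of $K_{d+1}$ whose $k$-th vertex is sent into $V_{y_k}$. Hence $\sum_y\Psi(y)=Z(K_{d+1},H^o)$. By (ii),
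$$\Psi(x|_{N[v]})=w_v^{d+1}\prod_{u\in N(v)}r_{x_ux_v}.$$
In the product over all $v$, the two factors $r$ coming from an edge of $G$ cancel. Every vertex lies in exactly $d+1$ closed neighborhoods, so Finner's inequality for uniformly random $x$ yields
$$Z(G,H^o)\leq\sum_x\prod_v\Psi(x|_{N[v]})^{1/(d+1)}\leq\Big(\sum_y\Psi(y)\Big)^{n/(d+1)}.$$
The last sentence of the theorem follows from Section~\ref{sec:weights}.
\end{proof}

With one piece we get Theorem~\ref{weights}(a) back. To recover Theorem~\ref{old}, take as pieces the cliques $V_a=\{(a,b):b\in N_F(a)\}$ for $a\in A$. Then $L_a(S)$ consists of the pairs $(a,b)$ with $b$ adjacent to all of $S$. So (i) holds, and (ii) holds with $r_{aa'}=\nu(a)/\nu(a')$.

\begin{Cor}\label{wcycles}
If $H$ is the line graph of a bipartite graph without $4$-cycles, or $H=C_q$ with $q\geq6$, then $H^o$ is clique-extremal for all weights.
\end{Cor}

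\begin{proof}
For line graphs use the pieces $V_a$ above. Two vertices $a,a'$ have at most one common neighbor $b$, and we take $r_{aa'}=\lambda(a,b)/\lambda(a',b)$ if it exists. This includes the even cycles.

For odd $q\geq7$, cut the cycle into one path $xyx'$ and at least two edges. The sets $L_i(S)$ are empty unless $S$ consists of two consecutive pieces, in which case they are the ends of the single edge between these pieces. So (i) and (ii) hold. The family $\{\{x\},\{x'\}\}$ is good for the path by Lemma~\ref{peel} with $t=x$, since the remaining graph is complete.
\end{proof}

\begin{Rem}
Let us compare these targets with the earlier ones. The adjacency matrix of $H^o$ is positive semidefinite only if $H$ is a disjoint union of cliques. Sernau's targets are themselves extended line graphs of bipartite graphs. A $4$-cycle in $F$ gives a $K_4$ in its extended line graph, so a $K_4$-free extended line graph is the looped line graph of a bipartite graph without $4$-cycles. Hence the earlier theorems do not cover $C_4$, the odd cycles of length at least $5$, or the square of a path on at least $4$ vertices.
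\end{Rem}

\section{On a conjecture of Cohen, Csikv\'ari, Perkins and Tetali}\label{sec:cycles}

We now prove Theorem~\ref{cycles}. For $q=4$ it is false with weights, by Theorem~\ref{weights}(b), so we must use something special to the unweighted model. We will color a connected graph one vertex at a time, so that every vertex after the first has at most three available colors. The induction on lists, and the choice of a vertex of largest remaining degree, follow \cite{SSSZ}.

The case $d=1$ is trivial, so let $d\geq2$. In this section we put
$$z=\big(4(2^{d+1}-1)\big)^{1/(d+1)},\qquad Y=(z/2)^d=(4-2^{1-d})^{d/(d+1)}.$$
We will show that every connected $d$-regular graph $G$ on $n\geq d+2$ vertices satisfies
\begin{equation}\label{target}
\hom(G,C_q^o)<\frac q4\,z^n.
\end{equation}
This suffices, since $q/4\leq(q/4)^{n/(d+1)}$ and $\hom$ is multiplicative over components. We first dispose of small graphs.

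\begin{Lemma}\label{small}
Inequality \eqref{target} holds if $n<4(d+1)/3$.
\end{Lemma}

\begin{proof}
Here $d\geq3$. Suppose that a homomorphism uses four different colors, on vertices $v_1,\dots,v_4$. Each vertex of $G$ lies in at most three of the sets $N[v_i]$, so $4(d+1)\leq3n$, which is false. As $G$ is connected, the image is therefore an arc of at most three colors. Classifying by the first color of this arc gives
$$\hom(G,C_q^o)=q\big(\hom(G,\HWR)-2^n\big).$$
Put $\varepsilon=2^{-d-1}$, $b=2-\varepsilon$ and $s=n/(d+1)$. Theorem~\ref{old} gives $\hom(G,\HWR)\leq2^nb^s$, and $z^n=2^n(b^2-\varepsilon^2)^s$. So we need $4(b^s-1)<(b^2-\varepsilon^2)^s$. We have
$$4(b^s-1)=b^{2s}-(b^s-2)^2,\qquad(b^2-\varepsilon^2)^s\geq b^{2s}-s\varepsilon^2b^{2s-2}.$$
It is thus enough that $b^s-2>\sqrt s\,\varepsilon b^{s-1}$, that is, $2(1-b^{1-s})>(1+\sqrt s)\varepsilon$. By concavity the left side is at least $2(s-1)(1-1/b)\geq0.9/(d+1)$. The right side is less than $2.2\cdot2^{-d-1}$, which is smaller for $d\geq3$.
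\end{proof}

In the remaining graphs, some edge has ends with rather different neighborhoods.

\begin{Lemma}\label{edge}
If $n\geq4(d+1)/3$, then some edge $uw$ has $|N[w]\setminus N[u]|>2(d+1)/9$.
\end{Lemma}

\begin{proof}
Let $f$ be the maximum of this quantity over all edges, and suppose that $f\leq2(d+1)/9$. Vertices $u,v$ at distance $\ell$ satisfy $|N[v]\setminus N[u]|\leq\ell f$. Since $3f<d+1$, no two vertices are at distance $3$, so $G$ has diameter at most $2$.

Fix $u$, and let $t=n-d-1\geq(d+1)/3$. Each of the $t$ vertices outside $N[u]$ has at least $d+1-\min(t,2f)$ neighbors in $N(u)$. Hence
$$df\geq t\big(d+1-\min(t,2f)\big).$$
If $t\leq2(d+1)/3$, the right side is at least $t(d+1-t)\geq2(d+1)^2/9$. Otherwise it is at least $10(d+1)^2/27$. Both numbers exceed $df$, a contradiction.
\end{proof}

The induction will use the following constants, whose verification we postpone to the end of the section.

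\begin{Lemma}\label{numbers}
For each $d\geq2$ there are numbers $1<c\leq2$ and $1\leq\kappa_1\leq\kappa_2\leq\cdots$ with the following properties.
\begin{enumerate}
\item[(A)] $\kappa_{j+1}\leq c\kappa_j$ for all $j$, $\ c\kappa_1\leq Y$, and $\kappa_d\geq(3/2)^d$.
\item[(B)] $(\kappa_{j+1}/\kappa_j)^{1-i/d}+2\kappa_j^{-(1-i/d)}\leq2\kappa_i^{1/d}$ for $1\leq i\leq j<d$.
\item[(C)] $2+(c^{1-3/d}/2)^{d-i}\leq2\kappa_i^{1/d}$ for $1\leq i<d$.
\item[(D)] $(\kappa_2^{(d-1-f)/d}+2)(\kappa_1^2/Y)^{f/d}<4-2^{1-d}$ for integers $2(d+1)/9<f\leq d-1$.
\end{enumerate}
\end{Lemma}

Put $a_j=2\kappa_j^{1/d}$ and $\rho=c^{1/d}$. Then (A) gives
$$2\leq a_j\leq a_{j+1}\leq\rho a_j,\qquad\rho a_1\leq z,\qquad a_d\geq3,\qquad\rho^d\leq2.$$
Consider a homomorphism to $C_q^o$ defined on a non-empty induced subgraph of $G$. For an uncolored vertex $v$, let $j(v)$ be its number of colored neighbors, and let $L(v)$ be the set of colors compatible with all of them. We call $v$ \emph{untouched} if $j(v)=0$. Otherwise $|L(v)|\leq3$, with equality exactly when all colored neighbors of $v$ have the same color. Define the \emph{value} of $v$ to be $z$ if $v$ is untouched, and otherwise
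$$a_{j(v)}\ \text{ if }|L(v)|=3,\qquad2\ \text{ if }|L(v)|=2,\qquad\rho^{d-j(v)}\ \text{ if }|L(v)|=1,$$
and $0$ if $L(v)$ is empty.

\begin{Lemma}\label{extend}
The number of extensions to a homomorphism $G\to C_q^o$ is at most the product of the values of the uncolored vertices.
\end{Lemma}

\begin{proof}
We use induction on the number of uncolored vertices, and may assume that no list is empty. We will choose an uncolored vertex $w$ which is not untouched. Let $k=d-j(w)$ be its number of uncolored neighbors. For such a neighbor $v$, let $R_v(x)$ be the factor by which its value changes when $w$ gets color $x$. It suffices to show that
\begin{equation}\label{step}
\sum_{x\in L(w)}\prod_vR_v(x)\leq\text{the value of }w.
\end{equation}
Note that $R_v(x)\leq\rho$ always, and that $R_v(x)\leq1$ unless $v$ has a list of size $3$.

\emph{Case 1: some list has size $1$.} Let $w$ have such a list. The left side of \eqref{step} is at most $\rho^k$, as required.

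\emph{Case 2: no list has size $1$, and some list has size $3$.} Among the vertices with a list of size $3$, choose $w$ with $i=j(w)$ minimal. If $k=0$, then \eqref{step} reads $3\leq a_d$. Otherwise, by the inequality of arithmetic and geometric means, it is enough to show that
$$\sum_{x\in L(w)}R_v(x)^k\leq a_i$$
for each uncolored neighbor $v$. There are three possibilities.
\begin{itemize}
\item If $v$ is untouched, the sum is $3(a_1/z)^k\leq a_d\rho^{-k}\leq a_i$.
\item If $|L(v)|=3$, then $j=j(v)$ satisfies $i\leq j<d$. At most one color $x$ leaves $L(v)$ unchanged, and the other colors give $v$ a value of at most $2$. So the sum is at most $(a_{j+1}^k+2\cdot2^k)/a_j^k$, which is at most $a_i$ by (B).
\item If $|L(v)|=2$, then $j(v)\geq2$. Two distinct vertices of $C_q^o$ have at most two common neighbors, so at most two colors $x$ leave $L(v)$ unchanged. Any other color gives $v$ a value of at most $\rho^{d-3}\leq 2$. So the sum is at most $2+(\rho^{d-3}/2)^k$, which is at most $a_i$ by (C).
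\end{itemize}

\emph{Case 3: every uncolored vertex is untouched or has a list of size $2$.} Since $G$ is connected, there is a vertex $w$ of the second kind. All the factors $R_v(x)$ are at most $1$, and \eqref{step} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycles}]
By Lemmas~\ref{small} and~\ref{edge} we may assume that there is an edge $uw$ with $f=|N[w]\setminus N[u]|>2(d+1)/9$. Color $u$ and $w$. They have $m=d-1-f$ common neighbors, which have value $a_2$ if the two colors agree and value $2$ otherwise. Their other $2f$ neighbors have value $a_1$, and $n-d-1-f$ vertices are untouched. Lemma~\ref{extend} and (D) give
\begin{align*}
\hom(G,C_q^o)&\leq q\,(a_2^m+2\cdot2^m)\,a_1^{2f}z^{n-d-1-f}\\
&=q\,2^{d-1}(\kappa_2^{m/d}+2)(\kappa_1^2/Y)^{f/d}z^{n-d-1}\\
&<q\,(2^{d+1}-1)z^{n-d-1}=\frac q4\,z^n.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{numbers}]
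The table gives $c$ and the first terms of the sequence. Every later term is $c$ times the preceding one.
$$\begin{array}{c|l|c}
d&\kappa_1,\kappa_2,\dots&c\\\hline
2&1.76&1.28\\
3&1.9,\ 2.4&1.41\\
4&2,\ 2.45,\ 3.45&1.47\\
5,6&2.06,\ 2.45,\ 3.3&1.52\\
7,8&2.1,\ 2.4,\ 3,\ 4.3&1.59\\
9,\dots,12&2.1,\ 2.35,\ 2.8,\ 3.7,\ 5.4&1.65\\
\geq13&2.125,\ 2.25,\ 2.5,\ 3,\ 4,\ 6&5/3
\end{array}$$
For $d\leq12$ the conditions are finitely many explicit inequalities, which are checked by substitution. In (B), the left side decreases in $j$ from the last listed index on, so larger $j$ need only be considered when $j=i$. In (D), the left side is convex in $f$, so only the two extreme values matter. Each of (B)--(D) holds with a margin of more than $10^{-3}$. The closest instance is (B) for $d=6$, $i=j=2$, where the sides are $2.3201\ldots$ and $2.3221\ldots$.

Now let $d\geq13$ and put $x=1/d$. Since $4(1-2^{-d-1})^{d^2}\geq1$, we have $Y\geq4^{1-x}>3.59$.

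(A) We have $c\kappa_1<3.55$, $\kappa_{13}>214>(3/2)^{13}$ and $c>3/2$.

(B) The sequence satisfies $\kappa_{j+1}+2\leq2\kappa_j$ for all $j$. By H\"older's inequality the left side of (B) is at most $3^{ix}2^{1-ix}=2(3/2)^{ix}$. This settles $i\leq2$ and $i\geq13$, where $\kappa_i\geq(3/2)^i$. For $3\leq i\leq12$ and $j\geq i$, the function
$$x\mapsto\kappa_i^{-x}\big((\kappa_{j+1}/\kappa_j)^{1-ix}+2\kappa_j^{ix-1}\big)$$
is convex and is at most $2$ at $x=0$. It is therefore enough to check (B) at $x=1/13$, for $i\leq j\leq\max(i,6)$. There the left side is less than $2.14$ for $i=3$, less than $2.16$ for $4\leq i\leq11$, and less than $2.42$ for $i=12$. The right side exceeds $2.14$, $2.17$ and $2.9$, respectively.

(C) Put $u=c^{-(d-i)/d}$. The left side equals $2+u^{3+\gamma d}$, where $\gamma=\log(6/5)/\log(5/3)>0.35$. The right side is at least $3u$ by (A), and it is also at least $2\kappa_1^{1/d}>2+1.5/d$. If $u\geq0.7$, then
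$$2+u^{3+\gamma d}\leq2+u^7\leq3u,$$
where the last inequality follows by convexity from the cases $u=0.7$ and $u=1$. If $u<0.7$, then $u^{3+\gamma d}<0.7^{3+0.35d}<1.5/d$.

(D) The left side is convex in $\tau=f/d\in[2/9,1-x]$. At $\tau=1-x$ it is at most $3\kappa_1^2/3.59<3.8$. At $\tau=2/9$ it is at most
$$1.0274\,(1.879\cdot2.25^{-x}+2)\,4^{2x/9}.$$
This is convex in $x$, and it is less than $3.99$ both at $x=0$ and at $x=1/13$. Finally, $3.99<4-2^{1-d}$.
\end{proof}

\section{Conjectures}\label{sec:conj}

We expect that the three obstructions in Theorem~\ref{weights}(b) are the only ones.

\begin{Conj}\label{class}
The graph $H^o$ is clique-extremal for all weights if and only if $H$ has no induced claw, $C_4$ or $W_5$.
\end{Conj}

Corollaries~\ref{exact} and~\ref{wcycles} are special cases, but we have not been able to prove the ``if'' direction in general. Our arguments do not reach the weighted $3$-sun, nor the weighted $5$-cycle, which is the only weighted cycle left undecided.

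\end{document}
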